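# The asymptotic shape of random tree-child networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global and local shape of a uniformly random tree-child network with $n$ labelled leaves. Its longest directed path has length asymptotic to $cn^{2/3}$, where $c\approx4.34$ is given by an Airy integral, and has Gaussian fluctuations of order $\sqrt n$. We obtain joint limit laws for the height, the Sackin index and the height profile. In contrast, the shortest directed path from the root to a random leaf has length of order $\log^2n$, with an explicit limit law. We also construct the Benjamini–Schramm limit.

## 1. Introduction

Phylogenetic networks describe ancestries in which lineages may merge as well as split. McDiarmid, Semple and Welsh [13, Sec. 7] and Fuchs, Yu and Zhang [9] asked about the height of large random networks. Stufler [15] answered this for level-$k$ networks with fixed $k$, which are blow-ups of conditioned Galton–Watson trees and have height of order $\sqrt n$.

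The widely used class of tree-child networks [5] has no such description. Heights have been studied for a ranked variant [4], and for the subclass of simplex networks, where they have order $n^{3/4}$ [11, 16]. Simplex networks form a vanishing fraction of the class. Maciá and Stufler [12] recently singled out the shape of a uniform network from the full class as the central open problem. This is the problem treated here.

### 1.1. Tree-child networks and their number

A *network* is a finite simple directed acyclic graph with a unique root, of indegree 0 and outdegree 1. Every other vertex is a *tree vertex* (indegree 1, outdegree 2), a *reticulation* (indegree 2, outdegree 1), or a *leaf* (indegree 1, outdegree 0). The network is *tree-child* if each non-leaf vertex has a child that is not a reticulation.

Let $\mathsf N_n$ be uniform among the $\mathrm{TC}_n$ tree-child networks with leaves labelled $1,\dots,n$. Such a network has at most $n-1$ reticulations. We call it *maximal* if equality holds, and write $\mathrm{TC}_{n,n-1}$ for the number of maximal networks. Let $\alpha_1\approx-2.338$ and $\alpha_2\approx-4.088$ be the two largest zeros of the Airy function $\mathrm{Ai}$. We use two enumerative results, from [9, Thm. 1, Prop. 1] and [6, Cor. 1.11]:

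$$
\mathrm{TC}_{n,n-1}=\Theta\Big(n^{-2/3}e^{\alpha_1(3n)^{1/3}}(12/e^2)^nn^{2n}\Big),\qquad \mathrm{TC}_n\sim\sqrt e\,\mathrm{TC}_{n,n-1}.\tag{1.1}
$$

Sharper expansions were recently found in [12, 14].

### 1.2. Global shape and limit laws for heights

Let $\mathrm h^+(v)$ and $\mathrm h^-(v)$ be the numbers of edges of a longest and of a shortest directed path from the root to $v$. Let $\mathrm H^\pm$ be their maxima over the leaves. The *Sackin index* $\mathrm S$ is the sum of $\mathrm h^+$ over the leaves [16].

The function $\phi(z)=\mathrm{Ai}(\alpha_1+z)/\mathrm{Ai}'(\alpha_1)$ satisfies $\int_0^\infty\phi^2=1$. Set

$$
\theta=\int_0^\infty\frac{\phi(z)^2}{z}\,dz\approx0.835,\qquad
\sigma^2=2\int_0^\infty\frac1{\phi(z)^2}\Big(\int_0^z\big(\tfrac1y-\theta\big)\phi(y)^2\,dy\Big)^2dz.
$$

For $0<x\le1$ and a standard Brownian motion $\mathsf B$, set

$$
m(x)=1+2x^{-1/3},\qquad p(x)=\tfrac12x^{2/3}+2x^{1/3},\qquad \mathsf W(x)=\int_0^xm(y)\,d\mathsf B_y.
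$$

**Theorem 1.1.** *Let $\mathrm h_1\le\dots\le\mathrm h_n$ be the values of $\mathrm h^+$ at the leaves of $\mathsf N_n$. Then*

$$
\frac{\mathrm h_{\lceil xn\rceil}-\theta p(x)(3n)^{2/3}}{\sigma\sqrt n}\xrightarrow{d}\mathsf W(x),\qquad
\frac{\mathrm S(\mathsf N_n)-\frac35\theta(3n)^{5/3}}{\sigma n^{3/2}}\xrightarrow{d}\int_0^1\mathsf W(y)\,dy,
$$

*jointly for any finite set of $x\in(0,1]$. In particular,*

$$
\frac{\mathrm H^+(\mathsf N_n)-\frac52\theta(3n)^{2/3}}{\sqrt n}\xrightarrow{d}\mathcal N(0,19\sigma^2).
$$

*Moreover, $\mathbb E[\mathrm H^+(\mathsf N_n)]\sim\frac52\theta(3n)^{2/3}$ and $\mathbb E[\mathrm S(\mathsf N_n)]\sim\frac35\theta(3n)^{5/3}$.*

For level-$k$ and simplex networks, the rescaled height has a random limit, and shortest and longest paths have the same order [11, 15]. Theorem 1.1 shows that the first property fails for the full class. The second fails too.

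**Theorem 1.2.** *Let $v_n$ be a uniform leaf of $\mathsf N_n$ and let $\mathsf U$ be uniform on $(0,1)$. Then*

$$
\Big(\frac{\mathrm h^+(v_n)}{\theta(3n)^{2/3}},\ \frac{\mathrm h^-(v_n)}{\log^2n}\Big)\xrightarrow{d}\Big(p(\mathsf U),\ \frac1{8\log(1+\mathsf U^{1/3}/2)}\Big).
$$

*Furthermore, $\mathrm H^-(\mathsf N_n)=n^{1/3}(\log n)^{O(1)}$ with probability tending to one.*

Thus the leaves that are furthest from the root along longest paths tend to be the closest along shortest paths. We do not determine a limit law for $\mathrm H^-$.

The proofs start from the encoding of [9], which leads to a random walk $Y$ penalised by its area. We show that, given the sizes and lengths of its generations, the network is built from independent random points on a line. This resembles Aldous' line-breaking construction [2]. It allows us to express longest paths, up to an error $o(\sqrt n)$, as weighted sums of $1/Y_t$. For trees, the use of such sums to control heights is well known, see [1]. The density $\phi^2$ is the stationary law of the Ferrari–Spohn diffusion [8], which describes walks with a constant area penalty [10].

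### 1.3. Local shape and neighbourhood frequencies

The $\ell$-neighbourhood of a vertex is the unlabelled directed graph induced by the vertices within undirected distance $\ell$, marked at that vertex. In Section 5 we construct infinite marked networks $\hat{\mathsf N}$ and $\hat{\mathsf N}^*$ from a branching process with types in $(0,1]$.

**Theorem 1.3.** *For every $\ell$ and every marked directed graph $F$, the proportion of leaves of $\mathsf N_n$ with $\ell$-neighbourhood $F$ converges in probability to the probability that the marked vertex of $\hat{\mathsf N}$ has $\ell$-neighbourhood $F$. The same holds for the proportion of all vertices, with $\hat{\mathsf N}^*$ in place of $\hat{\mathsf N}$.*

For example, the parent of the marked leaf of $\hat{\mathsf N}$ is a tree vertex with probability $5/8$. This agrees with a law of large numbers of Pons Viver [14, Thm. 8.1].

### Notation

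Limits are taken as $n\to\infty$, and $c,C>0$ are constants that may change between occurrences. We write $\tilde O(x)$ for a quantity bounded in absolute value by $x\log^Cn$, uniformly in all indices. An event holds *with high probability* (w.h.p.) if its probability tends to one. It holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(n^{-K})$ for every $K$.

## 2. An encoding in terms of walks and intervals

### 2.1. Reduction to maximal networks

A tree vertex is *free* if neither child is a reticulation. A tree-child network with $n$ leaves and $k$ reticulations has $n+k-1$ tree vertices, of which $n-1-k$ are free.

We iterate a construction from [9, Lem. 2]. Order the $J$ free vertices of $\mathsf N_n$ uniformly, and choose a uniform outgoing edge at each. Subdivide the root edge by $J$ new tree vertices. Join the $i$th of them to a new reticulation subdividing the $i$th chosen edge. The result is a maximal tree-child network $\mathsf N_n'$.

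**Lemma 2.1.** *We have $\mathbb P(J=j)\le1/(2^jj!)$. The law of $\mathsf N_n'$ has density at most $1+o(1)$ with respect to the uniform law on maximal networks, so their total variation distance tends to zero. At every leaf,*

$$
\mathrm h^+_{\mathsf N_n}\le\mathrm h^+_{\mathsf N'_n}\le\mathrm h^+_{\mathsf N_n}+2J,\qquad \mathrm h^-_{\mathsf N'_n}\le\mathrm h^-_{\mathsf N_n}+2J.
$$

*Proof.* The pair $(\mathsf N_n',J)$ determines $\mathsf N_n$ and all the choices. Hence $\mathbb P(\mathsf N_n'=M,J=j)\le1/(2^jj!\,\mathrm{TC}_n)$ for every maximal $M$. Sum over $M$, or over $j$, and use (1.1). A longest path in $\mathsf N_n'$ uses no added edge, since each added edge can be replaced by a longer path. The inequalities follow because $2J$ subdivisions were made. ∎

From now on, $\mathsf M$ is a uniform maximal network with $n+1$ leaves. The shift by one does not affect any of our limits.

### 2.2. The queue walk

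Deleting the edges that enter reticulations splits $\mathsf M$ into $n+1$ directed paths, which we call *strands*. Each runs from its *top*, the root or a reticulation, to a leaf. Together they have $3n+1$ edges.

We recall the bijection of [9, Prop. 2] in a convenient form. Put the root strand in a first-in-first-out queue, and repeatedly read the strand at its head from top to bottom. On meeting the second parent of a reticulation, append the strand of that reticulation to the queue. On meeting a leaf, remove the current strand. The successive queue lengths form a path with steps $\pm1$ and

$$
Y_0=1,\qquad Y_1,\dots,Y_{2n}\ge1,\qquad Y_{2n+1}=0.
$$

The reading order is canonical, so $\mathsf M$ has no symmetries and we may forget its labels. The network is determined by $Y$ and by the place of each first parent in the reading order. That place may be anywhere before the corresponding second parent.

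We give the strand edges independent $\mathrm{Exp}(1)$ lengths, and all other edges length 1. From now on, *length* refers to this metric. Let $R_t$ be the total length of strand edges read up to step $t$. Set

$$
k_t=\frac{3t+Y_t-1}2,\qquad d_t(y)=\Big(1+\frac{y-1}{3t}\Big)^{-1}\ \ (y\ge1),\qquad d_t(y)=0\ \ (y\le0).
$$

**Lemma 2.2.** *For each admissible path $y$,*

$$
\mathbb P(Y=y)=\frac{4^{-n}}{\Omega_n}\prod_{t=1}^{2n}d_t(y_t),\qquad\text{where}\quad\Omega_n=n^{O(1)}e^{\alpha_1(3n)^{1/3}}.\tag{2.1}
$$

*Given $Y$, the variables $E_t=k_t\log(R_{t+1}/R_t)$, $1\le t\le2n$, are independent and $\mathrm{Exp}(1)$.*

*Proof.* The number $k_t$ equals $t$ plus the number of up-steps by time $t$. Insert the first parents in the order of the up-steps. An up-step at time $t$ offers $k_t-1$ places. These are exactly the integers in $[1,3n+1]$ that the sequence $(k_t)$ skips. Hence the number of networks with path $y$ is

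$$
\frac{(3n+1)!}{k_1\cdots k_{2n+1}}=\frac{(3n)!}{(2n)!}\Big(\frac23\Big)^{2n}\prod_{t=1}^{2n}d_t(y_t).
$$

Now (2.1) follows from (1.1) and Stirling's formula.

Integrating out the positions of the first parents shows that, given $Y$, the increasing sequence $(R_t)$ has density proportional to $e^{-R_{2n+1}}\prod_{t\text{ up-step}}R_t$. In the coordinates $\log R_t$ this becomes

$$
e^{-R_{2n+1}}\prod_{t=1}^{2n+1}R_t^{k_t-k_{t-1}}=e^{-R_{2n+1}}R_{2n+1}^{3n+1}\prod_{t=1}^{2n}e^{-E_t}.\qquad∎
$$

### 2.3. A sampling procedure that uses independent points

The root strand has *generation* 0. The generation of any other strand is one more than the largest generation containing a parent of its top. Let $Z_g$ be the number of strands in generation $g$, and let $G$ be the last generation.

The queue reads the generations in increasing order. Let $s_g$ be the step at which generation $g-1$ is finished, with $s_0=0$. Then

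$$
Y_{s_g}=Z_g,\qquad s_{g+1}-s_g=Z_g+Z_{g+1},
$$

and $s_{g+1}$ is the time of the $Z_g$th down-step after $s_g$. Set

$$
T_g=R_{s_g},\qquad I_g=(T_g,T_{g+1}],\qquad\Lambda_g=T_{g+1}-T_g,\qquad\mu_g=1+\frac{\Lambda_g}{Z_g+1}.
$$

We call $\mathcal E=(Z_g,\Lambda_g)_{0\le g\le G}$ the *environment*.

Lay the strands of generation $g$ end to end along $I_g$, in an independent uniform order. The boundaries between them are the *cut points* of $I_g$. For a non-root strand $v$, let $a_v<b_v$ be the positions of the two parents of its top.

**Proposition 2.3.** *Given $\mathcal E$, the cut points of $I_g$ are $Z_g-1$ independent uniform points. For each strand $v$ of generation $g\ge1$, the pair $(a_v,b_v)$ is uniform on $\{0<a<b,\ b\in I_{g-1}\}$. All these points and pairs are independent.*

*Proof.* Up to null sets, configurations satisfying these constraints correspond bijectively to networks with edge lengths and an order on each generation. The edge lengths are the gaps between consecutive points, so the change of variables has Jacobian one. The density of a configuration is therefore proportional to $e^{-T_{G+1}}/\prod_gZ_g!$, which depends only on $\mathcal E$. ∎

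A *step* from a strand $v$ goes backwards from its top to $a_v$ or $b_v$, and then climbs to the top of the strand containing that point. An *ascent* is a sequence of steps. It is specified by its first strand and a word in $\{a,b\}$.

Generations strictly decrease along an ascent. Hence, given $\mathcal E$ and the generation reached, its continuation is independent of its past. For $v$ in generation $g\ge2$, the point $a_v$ is uniform on $(0,b_v)$ given $b_v$, and

$$
\text{density of }b_v\le\frac{T_g}{T_{g-1}\Lambda_{g-1}},\qquad\text{density of }a_v\le\frac1{T_{g-1}}.\tag{2.2}
$$

Let $D_h$ be the distance from a uniform point of $I_h$ to the top of its strand. Then $D_h/\Lambda_h$ has density $Z_h(1-y)^{Z_h-1}$ on $(0,1)$, so $\mathbb E[D_h^k]\le k!(\mu_h-1)^k$, with equality for $k=1$. Writing $\varphi_h(\lambda)=\mathbb E[e^{\lambda(1+D_h)}]$, we obtain

$$
\varphi_h(\lambda)\le e^{\lambda\mu_h+2\lambda^2\mu_h^2}\qquad(|\lambda|\mu_h\le1/2),\tag{2.3}
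$$

$$
\varphi_h(-\lambda)\le e^{-\lambda}\min\Big(1,\frac{Z_h}{Z_h-1+\lambda\Lambda_h}\Big)\qquad(\lambda>0).\tag{2.4}
$$

## 3. Asymptotics of the queue walk

### 3.1. Transfer operators

Airy approximations for recurrences of this kind go back to [7], and precise ones for tree-child networks were obtained in [12]. We need $\ell^2$ estimates in both time directions, which we prove directly.

A *vector at time $t$* is a square-summable complex function on $\{y\ge1:y\equiv t+1\bmod2\}$, extended by zero. Error terms for vectors refer to the $\ell^2$ norm. Set

$$
B_th(y)=d_t(y)\frac{h(y-1)+h(y+1)}2,\qquad L=L_t=(3t/2)^{1/3},\qquad\lambda_t=1+\frac{\alpha_1}{2L^2}.
$$

For a function $f$ on $[0,\infty)$, let $[f]_t(y)=(2/L)^{1/2}f(y/L)$, and put $\phi_t=[\phi]_t$. Let $\mathcal Af=-f''+(z+\alpha_1)f$. With a Dirichlet condition at 0, this operator has ground state $\phi$, eigenvalue 0, and spectral gap $\alpha_1-\alpha_2>3/2$.

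Suppose that $f,g$ are smooth and that they and all their derivatives decay faster than every power. Then $\langle[f]_t,[g]_t\rangle=\int fg+O(1/L)$. If $f(0)=0$, Taylor's formula and $3t=2L^3$ give

$$
B_t[f]_{t-1}=\lambda_t[f]_t-\frac{[\mathcal Af]_t}{2L^2}+O(1/t),\qquad B_t^*\phi_t=\lambda_t\phi_{t-1}+O(1/t).\tag{3.1}
$$

**Lemma 3.1.** *For all large $t$ and all vectors $h$ at time $t-1$,*

$$
\|B_th\|\le\Big(\lambda_t-\frac1{2L^2}\Big)\|h\|+\frac{|\langle h,\phi_{t-1}\rangle|}{L^2}.\tag{3.2}
$$

*The same holds for $B_t^*$ with $\phi_t$ in place of $\phi_{t-1}$. Moreover, $\|B_t\|\le\lambda_t+O(1/t)$.*

*Proof.* Suppose that (3.2) fails for unit vectors $h$ along a sequence $t\to\infty$. By the parallelogram identity,

$$
1-\|B_th\|^2\ge\frac14\sum_{y\in\mathbb Z}|h(y+1)-h(y-1)|^2+\sum_{y\ge1}(1-d_t(y)^2)\Big|\frac{h(y+1)+h(y-1)}2\Big|^2.
$$

The left side is $O(L^{-2})$. Let $f_t$ interpolate the values $(L/2)^{1/2}h(y)$ linearly at the points $y/L$ of the relevant parity. The first term on the right equals $L^{-2}\int|f_t'|^2$. The function $L^2(1-d_t(y)^2)$ increases in $y\ge1$, and converges locally uniformly to $z$ when $y/L\to z$.

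It follows that $(f_t)$ is bounded in $H^1$ and has uniformly small $L^2$ tails. A subsequence converges in $L^2$, and weakly in $H^1$, to a unit vector $f\in H_0^1(0,\infty)$. Put $q=|\int f\phi|\in[0,1]$. The spectral gap, lower semicontinuity and the failure of (3.2) yield

$$
\tfrac32(1-q^2)\le\int_0^\infty\big(|f'|^2+(z+\alpha_1)|f|^2\big)\,dz\le1-2q,
$$

which is impossible.

For $B_t^*$, apply the parallelogram identity to $d_th$ and interpolate that vector. The second sum becomes $\sum(1-d_t^2)|h|^2$, and the rest is unchanged.

Finally, $B_t^*B_t\phi_{t-1}=\lambda_t^2\phi_{t-1}+O(1/t)$ by (3.1). Together with (3.2) on the orthogonal complement of $\phi_{t-1}$, this bounds the norm. ∎

Let $U_t=B_t\cdots B_1\mathbf 1_{\{1\}}$ and $V_t=B_{t+1}^*\cdots B_{2n}^*\mathbf 1_{\{1\}}$. By (2.1), $\mathbb P(Y_t=y)=U_t(y)V_t(y)/\Omega_n$. Uniformly in $t$,

$$
\|U_t\|=n^{O(1)}e^{\alpha_1L_t},\qquad\|V_t\|=n^{O(1)}e^{\alpha_1(L_{2n}-L_t)}.\tag{3.3}
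$$

Indeed, the upper bounds follow from Lemma 3.1 and $\sum_{r\le t}1/(2L_r^2)=L_t+O(1)$. The lower bounds then follow from $\|U_t\|\|V_t\|\ge\Omega_n$.

Let $u_t$ and $v_t$ be the multiples of $U_t$ and $V_t$ with $\langle u_t,\phi_t\rangle=\langle u_t,v_t\rangle=1$. Put $\nu_t=\langle B_tu_{t-1},\phi_t\rangle$ and $K_t=B_t/\nu_t$. Then $K_tu_{t-1}=u_t$ and $K_t^*v_t=v_{t-1}$. Set $t_-=\lceil n^{1/4}\rceil$ and $t_+=2n-\lceil n^{3/4}\rceil$.

**Lemma 3.2.** *Uniformly for $t_-\le t\le t_+$,*

$$
u_t=\phi_t+O(1/L),\qquad v_t=\phi_t+O(1/L),\qquad\nu_t=\lambda_t+O(1/t).
$$

*Proof.* Some $s\in[t_-/3,t_-/2]$ satisfies $\langle U_s,\phi_s\rangle\ge\|U_s\|/4$. Otherwise, by (3.2), the quantity $\|U_s\|e^{-\alpha_1L_s}$ would shrink by a factor $\exp(-cn^{1/12})$ across this interval, contradicting (3.3). For this $s$ we have $\|u_s-\phi_s\|\le6$.

Whenever $\|u_{t-1}-\phi_{t-1}\|\le6$, equation (3.1) gives $\nu_t=\lambda_t+O(1/t)$. Since $\langle u_{t-1}-\phi_{t-1},\phi_{t-1}\rangle=O(1/L)$, equations (3.1) and (3.2) then give

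$$
\|u_t-\phi_t\|\le\Big(1-\frac1{3L^2}\Big)\|u_{t-1}-\phi_{t-1}\|+O(L^{-3}).
$$

So the bound 6 persists after time $s$, and iteration improves it to $O(1/L)$ for $t\ge t_-$.

The same argument, run backwards from a time in $[2n-n^{3/4}/2,2n]$, gives $V_t/\langle V_t,\phi_t\rangle=\phi_t+O(1/L)$. This vector has inner product $1+O(1/L)$ with $u_t$, which proves the claim for $v_t$. ∎

### 3.2. Path estimates

Let $F$ be an event determined by $Y_s,\dots,Y_t$, where $s<t\le2n$. Let $\mathbf E_y$ refer to simple random walk started from $y$ at time $s$. The support of $U_s$ has at most $s+1$ points, so (2.1) and (3.3) imply

$$
\mathbb P(F)\le n^Ce^{C(L_t-L_s)}\max_y\mathbf E_y\Big[\mathbf 1_F\prod_{s<r\le t}d_r(Y_r)\Big].\tag{3.4}
$$

**Lemma 3.3.** *W.o.p., for all $0\le s<t\le2n$,*

$$
Y_t=\tilde O(t^{1/3}),\qquad Y_t-Y_s=\tilde O(\sqrt{t-s}),\qquad\sum_{t-t^{2/3}\le r\le t}Y_r^{-2}=\tilde O(1).
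$$

*Proof.* For $t-s\le t^{2/3}$ the prefactor in (3.4) is polynomial. Hoeffding's inequality then gives $|Y_t-Y_s|\le\sqrt{t-s}\log n$ w.o.p.

If these increment bounds hold and $Y_t>L_t\log^3n$, the product of $d_r(Y_r)$ over the last $\lfloor t^{2/3}\rfloor$ steps is at most $\exp(-c\log^3n)$. This proves the first bound, and hence the second also for $t-s>t^{2/3}$.

From $y$, simple random walk hits zero before returning with probability $1/(2y)$. By (3.4), w.o.p. each $y$ is therefore visited at most $y\log^2n$ times during $[t-t^{2/3},t]$. Summing over $y$ gives the third bound. ∎

By the Cauchy–Schwarz inequality, $1/Y_r$ sums to $\tilde O(t^{1/3})$ over $[t-t^{2/3},t]$. Covering $[1,t]$ by such intervals gives, w.o.p.,

$$
\sum_{r\le t}Y_r^{-1}=\tilde O(t^{2/3}),\qquad\sum_{r\le t}Y_r^{-2}=\tilde O(t^{1/3}).\tag{3.5}
$$

### 3.3. A central limit theorem

**Proposition 3.4.** *If $\beta:[0,1]\to\mathbb R$ has bounded variation, then*

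$$
\frac1{2\sqrt n}\sum_{t=1}^{2n}\beta\Big(\frac t{2n}\Big)m\Big(\frac t{2n}\Big)\Big(\frac1{Y_t}-\frac\theta{L_t}\Big)\xrightarrow{d}\mathcal N\Big(0,\ \sigma^2\int_0^1\beta^2m^2\Big),
$$

*and the expectation of the left side tends to zero.*

*Proof.* Put $\epsilon_t=\beta(t/2n)m(t/2n)/(2\sqrt n)$, $\kappa_t=\epsilon_tL_t$ and $\kappa=n^{-1/6}$. Since $m(t/2n)L_t=L_t+2(3n)^{1/3}$,

$$
\max_t|\kappa_t|+\sum_t|\kappa_t-\kappa_{t-1}|=O(\kappa),\qquad\sum_tL_t^{-2}=O(\kappa^{-2}).\tag{3.6}
$$

*Truncation.* Let $f(y)=1/\max(y,\log n)$. By Lemma 3.3, the times outside $(t_-,t_+]$ contribute $\tilde O(n^{-1/12})$ w.o.p. By (3.5), replacing $1/Y_t$ with $f(Y_t)$ changes the sum by $\tilde O(n^{-1/6})$ w.o.p.

The function $\phi(z)/z$ is smooth at zero. Thus Lemma 3.2 gives, for $t_-\le t\le t_+$,

$$
Lfu_t=[\phi/z]_t+o(1),\qquad Lfv_t=[\phi/z]_t+o(1),\qquad\mathbb E f(Y_t)=\langle fu_t,v_t\rangle=\frac\theta L+O(L^{-2}).
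$$

As $\sum_t|\epsilon_t|L_t^{-2}\to0$, the claim on the expectation follows. It remains to treat $\sum_{t_-<t\le t_+}F_t(Y_t)$, where $F_t=\epsilon_t(f-\mathbb Ef(Y_t))$.

*The Poisson equation.* Let $\Psi(z)=\int_0^z(1/y-\theta)\phi(y)^2dy$. Define $\chi(z)=\phi(z)\big(c_0-\int_0^z\Psi/\phi^2\big)$, with $c_0$ chosen so that $\int\chi\phi=0$. The function $\Psi/\phi^2$ is smooth at zero, and it is bounded at infinity because $\Psi(\infty)=0$. Direct calculation gives

$$
\chi(0)=0,\qquad\mathcal A\chi=(1/z-\theta)\phi,\qquad\int\chi\,\mathcal A\chi=\sigma^2/2.
$$

The function $\chi$ and its derivatives decay rapidly, so (3.1) applies to it. By the preceding estimates, both $F_tu_t$ and $F_tv_t$ equal

$$
\kappa_tL^{-2}[\mathcal A\chi]_t+o(\kappa L^{-2}).\tag{3.7}
$$

*The characteristic function.* Define $z_{t_-}=u_{t_-}$ and $z_t=e^{iF_t}K_tz_{t-1}$. Then $|z_t|\le u_t$ pointwise, and

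$$
\gamma_t:=\langle z_t,v_t\rangle=\mathbb E\exp\Big(i\sum_{t_-<r\le t}F_r(Y_r)\Big).
$$

Put $r_t=z_t-\gamma_tu_t$ and $e_t=(1-e^{-iF_t})z_t$. Then

$$
\gamma_t-\gamma_{t-1}=\langle e_t,v_t\rangle,\qquad r_t=K_tr_{t-1}+e_t-(\gamma_t-\gamma_{t-1})u_t.\tag{3.8}
$$

We have $\|e_t\|\le\|F_tu_t\|=O(\kappa L^{-2})$. Since $r_t\perp v_t$, we also have $\langle r_t,\phi_t\rangle=O(\|r_t\|/L)$. Hence (3.2) gives

$$
\|r_t\|\le\Big(1-\frac1{4L^2}\Big)\|r_{t-1}\|+O(\kappa L^{-2}),
$$

and so $\|r_t\|=O(\kappa)$.

Next, $\|F_tr_t\|=o(\kappa L^{-2})$. To see this, fix $\delta>0$. On $y\le\delta L$, the bound $|r_t|\le2u_t$ and (3.7) give a contribution of at most $(C\sqrt\delta+o(1))\kappa L^{-2}$. On $y>\delta L$ we have $|F_t|\le C\kappa L^{-2}/\delta$, while $\|r_t\|\to0$.

Using also $\|F_t\|_\infty\to0$ and $\langle F_tu_t,v_t\rangle=0$, we conclude that

$$
e_t=i\gamma_t\kappa_tL^{-2}[\mathcal A\chi]_t+o(\kappa L^{-2}),\qquad
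\gamma_t-\gamma_{t-1}=i\langle r_t,F_tv_t\rangle+O(\kappa^2L^{-4}).\tag{3.9}
$$

In particular, $\gamma_t-\gamma_{t-1}=O(\kappa^2L^{-2})$.

Now set $q_t=r_t-2i\gamma_t\kappa_t[\chi]_t$. By (3.1), (3.8) and (3.9),

$$
q_t=K_tq_{t-1}+o(\kappa L^{-2})+O(|\kappa_t-\kappa_{t-1}|).
$$

Since $\langle q_t,\phi_t\rangle=O(\kappa/L)$, inequality (3.2) gives $\|K_tq_{t-1}\|\le(1-\frac1{3L^2})\|q_{t-1}\|+o(\kappa L^{-2})$. Summing over $t$ and using (3.6), we obtain $\sum_tL_t^{-2}\|q_t\|=o(1/\kappa)$.

Substituting $r_t=2i\gamma_t\kappa_t[\chi]_t+q_t$ and (3.7) into (3.9) yields

$$
\gamma_t-\gamma_{t-1}=-\sigma^2\epsilon_t^2\gamma_t+\delta_t,\qquad\sum_t|\delta_t|\to0.
$$

Since $\max|\epsilon_t|\to0$ and $\sum\epsilon_t^2\to\frac12\int\beta^2m^2$, it follows that $\gamma_{t_+}\to\exp(-\frac{\sigma^2}2\int\beta^2m^2)$. Applying this to all real multiples of $\beta$ completes the proof. ∎

## 4. The asymptotic global shape

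### 4.1. Preparations

Set

$$
w_t=(2n/t)^{1/3},\qquad\Phi_t=\sum_{1\le r<t}\frac{1+2w_r}{2Y_r}.
$$

**Lemma 4.1.** *W.o.p., for all $1\le g\le G$ and with $s=s_g$,*

$$
Z_g=\tilde O(s^{1/3}),\qquad Z_{g+1}=Z_g+\tilde O(\sqrt{Z_g}),\qquad g=\tilde O(s^{2/3}),\tag{4.1}
$$

$$
T_g=3n\,w_s^{-2}\big(1+\tilde O(s^{-1/2})\big),\qquad\Lambda_g=2w_s\big(Z_g+\tilde O(\sqrt{Z_g})\big),\tag{4.2}
$$

$$
\sum_{h<g}\mu_h=\Phi_{s}+\tilde O(n^{1/3}).\tag{4.3}
$$

*Proof.* Write $Z=Z_g$ and $Z'=Z_{g+1}$, and let $\sum'$ denote summation over $s_g\le t<s_{g+1}$. This range has $Z+Z'$ elements. Lemma 3.3 gives $Z'-Z=\tilde O(\sqrt{Z+Z'})$, hence $Z'-Z=\tilde O(\sqrt Z)$, and $Y_t=Z+\tilde O(\sqrt Z)$ throughout the range. In particular,

$$
1=\tilde O\Big({\sum}'Y_t^{-1}\Big),\qquad1/Z=\tilde O\Big({\sum}'Y_t^{-2}\Big).
$$

With Lemma 3.3 and (3.5), this proves (4.1), and also

$$
\sum_{h\le g}1/Z_h=\tilde O(s_g^{1/3}).\tag{4.4}
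$$

We have $R_{2n+1}=3n+\tilde O(\sqrt n)$ w.o.p., and $1/k_r=2/(3r)+\tilde O(r^{-5/3})$. Apply Bernstein's inequality, given $Y$, to $\log(R_{2n+1}/R_t)=\sum_{r\ge t}E_r/k_r$. It gives, w.o.p.,

$$
R_t=3n\,w_t^{-2}\big(1+\tilde O(t^{-1/2})\big),\qquad R_{t+1}-R_t=w_t\big(E_t+\tilde O(t^{-1/2})\big).
$$

For $t$ bounded by a power of $\log n$, these are merely upper bounds and follow from the monotonicity of $R$. Put $\xi_t=Y_{t+1}-Y_t$. Within a generation, $w_t=w_s(1+\tilde O(s^{-2/3}))$. Therefore

$$
\Lambda_g=w_s\Big(2Z+{\sum}'(\xi_t+E_t-1)+\tilde O(1)\Big),\tag{4.5}
$$

and (4.2) follows from another application of Bernstein's inequality.

For (4.3), we use the identities

$$
\frac1{Y_t}=\frac1Z-\frac{Y_t-Z}{Z^2}+\frac{(Y_t-Z)^2}{Z^2Y_t},\qquad
{\sum}'(Y_t-Z)={\sum}'\xi_t(s+2Z-t-1)+(Z'-Z)^2.
$$

They give

$$
{\sum}'\frac1{Y_t}=2+{\sum}'\xi_t\frac{t+1-s-Z}{Z^2}+\tilde O(1/Z).
$$

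Combining this with (4.5), we obtain

$$
\mu_g-(\Phi_{s_{g+1}}-\Phi_{s_g})={\sum}'c_t\xi_t+\frac{w_s}Z{\sum}'(E_t-1)+\tilde O(w_s/Z),
$$

where

$$
c_t=\frac{w_s}Z-\frac{(1+2w_s)(t+1-s-Z)}{2Z^2}=\tilde O(w_s/Z).
$$

Note that $c_t$ is a function of $Y_0,\dots,Y_t$.

Fix a power of two $q$, and consider partial sums over the generations with $q\le s_g<2q$. By (4.4), the error terms total $\tilde O(w_qq^{1/3})=\tilde O(n^{1/3})$. The terms with $E_t-1$ obey the same bound w.o.p., by Bernstein's inequality given $Y$. Also by (4.4), $\sum c_t^2=\tilde O(w_q^2q^{1/3})$.

For simple random walk, the exponential martingale bounds by $2e^{-x^2/(2V)}$ the probability that $\sum c_t^2\le V$ while some partial sum of $c_t\xi_t$ exceeds $x$ in absolute value. Our generations end by time $\tilde O(q)$, so passing to $Y$ by (3.4) costs a factor $\exp(\tilde O(q^{1/3}))$. We may therefore take $x=\tilde O(w_qq^{1/3})$. The final term $t=2n$, which (3.4) does not cover, is $\tilde O(1)$.

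Summing over $q$ and adding $\mu_0=\tilde O(n^{1/3})$ proves (4.3). ∎

Conditions (4.1) and (4.2) depend only on $\mathcal E$. We fix the implied constants and call $\mathcal E$ *regular* if they hold. In a regular environment, $\mu_g=\tilde O(w_{s_g})$ for $g\ge1$, and

$$
\Lambda_g=\tilde O(n^{1/3}),\qquad\sum_{h<g}\mu_h=\tilde O\big((ns_g)^{1/3}\big),\qquad\sum_h\mu_h^2=\tilde O(n^{2/3}).\tag{4.6}
$$

By Proposition 2.3, a strand of generation $g$ is longer than $x\mu_g$ with probability at most $e^{-x/3}$, for $x\ge2$.

### 4.2. Longest paths

**Lemma 4.2.** *Number the strands $0,\dots,n$ in reading order. W.o.p., for every $i$, the leaf of strand $i$ satisfies*

$$
\mathrm h^+=\Phi_{2i}+\tilde O(n^{7/15}).
$$

*Proof.* Condition on a regular environment. Let $g_0$ be the first generation with $s_{g_0}\ge n^{2/5}$, and put $\lambda=n^{-2/9}$. For $h\ge g_0$ we have $\mu_h=\tilde O(n^{1/5})$, so (2.3) applies.

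For $g\ge g_0$, let $M_g$ be the expected sum of $e^{\lambda\cdot\text{length}}$ over all ascents from a given strand of generation $g$ that stay in generations at least $g_0$. We include the empty ascent, so $M_{g_0}=1$. For $g>g_0$, (2.2) gives

$$
M_g\le1+\frac{T_g}{T_{g-1}}\varphi_{g-1}(\lambda)M_{g-1}+\sum_{g_0\le h<g}\frac{\Lambda_h}{T_{g-1}}\varphi_h(\lambda)M_h.
$$

Put $\psi_h=\lambda\mu_h+2\lambda^2\mu_h^2+\log(T_{h+1}/T_h)\ge\lambda$ and $W_g=M_g\exp(-\sum_{g_0\le h<g}\psi_h)$. Then

$$
W_g\le1+(1+\eta_g)\max_{g_0\le h<g}W_h,\qquad\eta_g=\sum_{g_0\le h<g}\frac{\Lambda_h}{T_h}e^{-\lambda(g-1-h)}.
$$

Since $\sum_{h\ge g_0}\Lambda_h/T_h=O(\log n)$, we have $\sum_g\eta_g=\tilde O(1/\lambda)$. Hence $W_g\le\exp(\tilde O(1/\lambda))$. By Markov's inequality and (4.6), w.o.p. all these ascents have length at most

$$
\sum_{g_0\le h<g}\mu_h+\tilde O(\lambda n^{2/3}+\lambda^{-2})=\sum_{g_0\le h<g}\mu_h+\tilde O(n^{4/9}).
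$$

Conversely, the ascent with word $b^{g-g_0}$ satisfies

$$
\mathbb E[e^{-\lambda\cdot\text{length}}]\le\frac{T_g}{T_{g_0}}\prod_{g_0\le h<g}e^{-\lambda\mu_h+2\lambda^2\mu_h^2}.
$$

So w.o.p. its length is at least $\sum_{g_0\le h<g}\mu_h-\tilde O(n^{4/9})$.

A directed path meets at most one strand of each generation. By (4.6), its part in generations below $g_0$ and its part in its final strand have total length $\tilde O(n^{7/15})$ w.o.p. Thus, for every leaf in generation $g$, all paths from the root have length at most $\sum_{h<g}\mu_h+\tilde O(n^{7/15})$, and the path using only $b$-steps attains this value up to such an error.

Now remove the conditioning. For each leaf, consider that $b$-path, and a path with $\mathrm h^+$ edges chosen as a function of $\mathsf M$. These $O(n)$ paths are independent of the edge lengths. Hence w.o.p. each of them has length $k+\tilde O(\sqrt k)$, where $k$ is its number of edges. It follows that $\mathrm h^+=\sum_{h<g}\mu_h+\tilde O(n^{7/15})$.

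Finally, there are $(s_g+1-Z_g)/2$ strands before generation $g$. If strand $i$ lies in generation $g$, then $|2i-s_g|\le Z_g+1$, and so $\Phi_{2i}-\Phi_{s_g}=\tilde O(n^{1/3})$. Equation (4.3) completes the proof. ∎

**Proof of Theorem 1.1.** Since $\Phi$ is increasing, Lemma 4.2 remains true when the leaf heights are sorted. Summing over the leaves also gives, w.o.p.,

$$
\frac{\mathrm S(\mathsf M)}n=\sum_{t=1}^{2n}\Big(1-\frac t{2n}\Big)\frac{m(t/2n)}{2Y_t}+\tilde O(n^{7/15}).
$$

These errors are $o(\sqrt n)$. Moreover,

$$
\sum_{t\le2xn}\frac{m(t/2n)}{2L_t}=p(x)(3n)^{2/3}+O(n^{1/3}),\qquad\int_0^1p=\frac95,\qquad\int_0^1m^2=19.
$$

Apply Proposition 3.4 to linear combinations of the functions $\mathbf 1_{[0,x]}$ and $y\mapsto1-y$. The Cramér–Wold device gives the joint limits for $\mathsf M$, and Lemma 2.1 transfers them to $\mathsf N_n$.

Proposition 3.4 and Lemma 4.2 also show that the mean of $n^{-2/3}\mathrm H^+(\mathsf M)$ converges to its limit in probability. These nonnegative variables are therefore uniformly integrable. By Lemma 2.1, so are $n^{-2/3}\mathrm H^+(\mathsf N_n)$. Since $\mathrm S\le n\mathrm H^+$, both statements on expectations follow. ∎

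### 4.3. Shortest paths

In Lemmas 4.3–4.5 we condition on an arbitrary sequence of regular environments. The *level* of generation $g\ge1$, and of its strands, is $l_g=\log(3n/T_g)$. Levels increase along an ascent. Put $\mu(u)=1+2e^{u/2}$.

Fix a small $\delta>0$. Call generation $g$ *wide* if $s_g\ge n^\delta$ and $Z_g\ge s_g^{1/6}$. If $g$ is wide and $|h-g|\le\log^3n$, then (4.1) and (4.2) give, uniformly,

$$
Z_h\sim Z_g,\qquad\Lambda_h\sim\Lambda_g\sim2e^{l_g/2}Z_g,\qquad\mu_h\sim\mu(l_g).\tag{4.7}
$$

They also show that only $o(n)$ strands lie outside wide generations, and that for $q\ge n^\delta$,

$$
\sum_{g\text{ not wide},\ s_g\ge q}\Lambda_g/T_g=\tilde O(q^{-1/6}).\tag{4.8}
$$

Indeed, the range $q\le s_g<2q$ contributes $\tilde O(q^{2/3})$ terms of size $\tilde O(q^{-5/6})$.

Let $v_*$ be a given strand in a wide generation $g_*$ with $s_{g_*}/2n\to x\in(0,1]$. Then $l_{g_*}\to-\frac23\log x$. Set

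$$
A=\int_{-\frac23\log x}^\infty\frac{du}{\mu(u)}=2\log(1+x^{1/3}/2).
$$

**Lemma 4.3.** *For each $\varepsilon>0$, w.h.p. every directed path from the root to the top of $v_*$ has length at least $(1-\varepsilon)\log^2n/(4A)$.*

*Proof.* Take $\delta<\varepsilon/2$ and $\lambda=2A/\log n$, and abbreviate $\varphi_h=\varphi_h(-\lambda)$. Let $g_0-1$ be the first wide generation. By (4.2) and (4.8), $s_{g_0}=O(n^\delta)$.

Let $M_g$ now be the expected sum of $e^{-\lambda\cdot\text{length}}$ over the ascents from a strand of generation $g$ that stop on first reaching a generation below $g_0$. Thus $M_h=1$ for $h<g_0$. For $g\ge g_0$, set

$$
\Sigma_g=T_{g_0}\varphi_{g_0-1}+\sum_{h<g}\Lambda_h\varphi_hM_h,\qquad\rho_g=\frac{T_{g-1}M_g}{\Sigma_g}.
$$

By (2.4), $\varphi_h\le Z_h/(\lambda\Lambda_h)$, and so $\Sigma_{g_0}=\tilde O(n^\delta)$. Decomposing at the first step and using (2.2), we get $\rho_{g_0}\le1$ and, for $g\ge g_0$,

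$$
\rho_{g+1}\le1+\frac{T_{g+1}}{T_{g-1}}\varphi_g\rho_g,\qquad\Sigma_{g+1}=\Sigma_g\Big(1+\frac{\Lambda_g}{T_{g-1}}\varphi_g\rho_g\Big).
$$

Here $T_{g+1}/T_{g-1}=1+o(\lambda)$ and $\varphi_g\le e^{-\lambda}$. Hence $\rho_g=O(1/\lambda)$ for all $g\ge g_0$.

If $g$ is wide and $|h-g|\le\log^3n$, then (2.4) and (4.7) give $1/\varphi_h\ge1+(1-o(1))\lambda\mu(l_g)$. Iterate the recursion for $\rho$ over $\lfloor\log^3n\rfloor$ generations, or back to $g_0$ if that is closer. This yields

$$
\varphi_g\rho_g\le\frac{1+o(1)}{\lambda\mu(l_g)}.
$$

By (4.8), the other generations contribute $o(1)$ to $\log\Sigma_{g_*}$. Since $\Lambda_g/T_{g-1}\sim l_g-l_{g+1}$, a Riemann sum gives $\log(\Sigma_{g_*}/\Sigma_{g_0})\le(1+o(1))A/\lambda$. Therefore $M_{g_*}\le n^{\delta-1/2+o(1)}$.

By Markov's inequality, a path violating the claim exists with probability at most $n^{(1-\varepsilon)/2}M_{g_*}\to0$. ∎

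For the upper bound, we grow a set of ancestors in stages. In the next lemma we also fix the cut points, and assume that each strand of each generation $h$ has length at most $6\mu_h\log n$. This holds w.h.p.

Consider integers $3\le j\le R\le\log^2n$ with $j\le\sqrt{\log n}$. Consider reals $u,\Delta,\zeta$ with $u=O(1)$, $\Delta\le1$ and $\log^{-2}n\le\zeta\le\Delta/(2j)$. Call an ascent *successful* if:

- its word has $R$ letters, exactly $j$ of which are $a$, including the first and the last;
- each $a$-step lands in a wide generation;
- it stays below level $u+\Delta$ until its last step, which ends at a level in $[u+\Delta,u+\Delta+\zeta]$.

**Lemma 4.4.** *There is an absolute constant $c>0$ with the following property. Suppose that*

$$
Q:=c\binom{R-2}{j-2}\frac{\zeta\Delta^{j-1}}{(j-1)!}\ge1.
$$

*Then the successful ascents from any given $N$ strands with levels in $[u,u+\zeta]$ have at least $QN$ distinct endpoints, except with probability*

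$$
O\Big(R^{2j}\Big(\frac1N+\frac{N\log n}n\Big)\Big).
$$

*The set of endpoints depends only on the pairs $(a_v,b_v)$ at levels in $[u,u+\Delta)$.*

*Proof.* The last assertion is immediate from the definition. At bounded levels, a $b$-step raises the level by $\tilde O(n^{-2/3})$. An $a$-step raises it by the $\mathrm{Exp}(1)$ variable $\log(b_v/a_v)$, up to the same error.

Fix a starting strand and an admissible word. The level conditions hold if the first $j-1$ exponential variables sum to at most $\Delta(1-1/j)$, and the last falls in a suitable subinterval of $[0,2]$ of length $\zeta/2$. This has probability at least $c\zeta\Delta^{j-1}/(j-1)!=n^{-o(1)}$. By (4.8), requiring wide generations removes only probability $\tilde O(n^{-1/6})$. For a suitable $c$, the number $X$ of successful ascents thus has mean at least $4QN$.

Next, consider an ascent that begins with $a$. We bound the probability that it visits a specified strand, in a generation $h$ of bounded level, at a specified step, with all $a$-steps so far landing in wide generations. Suppose its last $a$-step was followed by $r\ge1$ letters $b$. That step must land in $I_{h+r}$, which has probability $O(\Lambda_{h+r}/n)$. The last $b$-step must hit the strand, which has probability $O(\log n/\Lambda_h)$. By (4.7) the product is $O(\log n/n)$. The same bound is immediate for $r=0$.

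Say that two ascents *meet* if they share a strand outside their common initial part. Reveal one of them first. If they have the same start, choose the one that takes $b$ where the words first differ. The other continues with an unrevealed $a$-step, and agrees with an independent ascent until it hits the first. If the starts differ, we also allow for the first ascent visiting the start of the second. By the preceding bound, the two are both successful and meet with probability $O(R^2\log n/n)$.

For different starts, the same coupling shows that the probability that both succeed without meeting is at most the product of their success probabilities. There are at most $R^{j-2}$ words. Hence the expected number of meeting pairs of successful ascents is $O(N^2R^{2j}\log n/n)$, and

$$
\operatorname{Var}X\le NR^{2j}+O(N^2R^{2j}\log n/n).
$$

Except with the stated probability, $X\ge2QN$ and there are at most $QN$ meeting pairs. Ascents with the same endpoint meet, so the claim follows. ∎

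Let $\mathcal W$ be the set of words with at most $\log^3n$ letters, at most $\log n$ of which are $a$. Then $|\mathcal W|=\exp(o(\log^2n))$.

**Lemma 4.5.** *For each $\varepsilon>0$, w.h.p. some ascent from $v_*$ with word in $\mathcal W$ has length at most $(1+\varepsilon)\log^2n/(4A)$ and ends at a strand $v$ with $a_v\in[\log n,\log^{7/4}n]$.*

*Proof.* Fix a small $\eta>0$. Put $\tau=\log\log n$ and $\lambda=2(1-\eta)A/\log n$. We use Lemma 4.4 with two choices of parameters, where $u$ is the current level.

| Stage | $j$ | $R$ | $\Delta$ | $\zeta$ |
|---|---|---|---|---|
| short | $3$ | $\lceil\log^{1/50}n\rceil$ | $\tau^{-3}$ | $\tau^{-3}/6$ |
| long | $\lceil\tau^2\rceil$ | $\lceil j/(\lambda\mu(u))\rceil$ | $j\lambda\mu(u)$ | $\lambda/2$ |

A short stage has $Q\ge\log^{1/100}n$. A long stage has

$$
Q\ge(R\Delta)^j(j!)^{-2}\log^{-C}n\ge e^{(2-o(1))j}.
$$

Start with the ascents $b^ra$ from $v_*$, for $0\le r<\log n$. Given the $b$-steps, their last steps are independent. W.h.p. they reach at least $\sqrt{\log n}$ distinct strands in wide generations with levels in $l_{g_*}+[\tau^{-3},\frac76\tau^{-3}]$. Then proceed as follows.

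1. Apply short stages until there are $e^{7\tau^3}$ strands. By the pigeonhole principle, retain at least $e^{6\tau^3}$ whose levels lie in an interval of length $\lambda/2$.
2. Apply long stages until there are $ne^{-6\tau^3}$ strands.
3. Apply short stages until there are $n/\log^{3/2}n$ strands.

Each stage uses only pairs not revealed before. There are $O(\tau^2)$ short stages, each failing with probability $O(\log^{-1/3}n)$. Together they raise the level by $o(1)$.

There are at most $(1+o(1))\log n/(2j)$ long stages. Each fails with probability $O(e^{-\tau^3/2})$, since $R^{2j}\le e^{5\tau^3}$. Each increases $\int du/\mu(u)$ by at most $j\lambda$, for a total of at most $(1-\eta+o(1))A$. By the definition of $A$, the levels stay bounded, as Lemma 4.4 requires. Hence all stages succeed w.h.p.

The points $a_v$ of the final strands are still unrevealed. Each lies in $[\log n,\log^{7/4}n]$ with probability at least $c\log^{7/4}n/n$, so w.h.p. one does. The ascent leading to this strand has its word in $\mathcal W$. By (4.7), the sum of $\mu_h$ over the generations it visits is $(1+o(1))j/\lambda$ per long stage, plus $O(\log n)$ overall. This is at most

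$$
(1+o(1))\frac{\log^2n}{4(1-\eta)A}.
$$

It remains to compare this sum with the length. For this step we no longer fix the cut points. Take a word in $\mathcal W$, and condition on the generations visited by its ascent. Suppose that there are $O(\log^2n)$ of them, with bounded levels and bounded $\mu_h$.

The landing points are then independent of each other and of the cut points. Their densities relative to the uniform law on $I_h$ are at most 2 for $a$-steps, and at most $T_{h+1}/T_h$ for $b$-steps. These factors multiply to $n^{O(1)}$. By (2.3) with a small constant parameter, the length exceeds $\sum\mu_h+\eta\log^2n$ with probability at most $e^{-c\log^2n}$. A union bound over $\mathcal W$, with $\eta$ small enough, completes the proof. ∎

**Proof of Theorem 1.2.** By Lemma 2.1, we may couple $\mathsf M$ and $\mathsf N'_{n+1}$ so that they agree w.h.p. Since $k_t\ge3t/2$ for $t\le 2n$, Lemma 2.2 gives

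$$
T_1\ge R_1\ge R_{2n+1}\exp\Big(-\frac23\sum_{t\le2n}\frac{E_t}t\Big)\ge\frac{n^{1/3}}{\log n}\qquad\text{w.h.p.}\tag{4.9}
$$

Choose a uniform leaf, with strand $v_*$ of reading index $i$. Its generation $g_*$ is wide w.h.p., and $s_{g_*}/2n=i/n+o(1)$ is asymptotically uniform. Lemma 4.2, Proposition 3.4 and the monotonicity of $\Phi$ give $\mathrm h^+/(\theta(3n)^{2/3})-p(i/n)\to0$ in probability.

A path with $\mathrm h^-$ edges, chosen as a function of $\mathsf M$ and the leaf, is independent of the edge lengths. The law of large numbers therefore turns Lemma 4.3 into the required lower bound on $\mathrm h^-$. Lemma 2.1 transfers it to $\mathsf N_{n+1}$.

For the upper bound, the ascent specified by a word is also independent of the edge lengths. By a Chernoff bound and a union bound over $\mathcal W$, w.h.p. every such ascent with $k\ge\varepsilon\log^2n$ edges has length at least $(1-\varepsilon)k$. This applies to the ascent of Lemma 4.5.

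By (4.9), its final point $a_v$ lies on the root strand. Completing the ascent to a path from the root to the leaf adds $O(\log^{7/4}n)$ edges w.h.p. The first $J$ edges of the root strand have total length below $\log n$ w.h.p., so this path avoids the added edges of Section 2.1. It thus yields a path in $\mathsf N_{n+1}$. As $4A=8\log(1+x^{1/3}/2)$, the joint limit follows.

We turn to $\mathrm H^-$. The leaf of the root strand is reached by only one path in $\mathsf M$, so (4.9) and Lemma 2.1 give the lower bound.

For the upper bound, each $a$-step multiplies $T_g$ by at most an independent uniform variable. Hence w.h.p., from every strand, at most $\log^2n$ steps $a$ lead to the root strand. If a step would use an added edge, take $b$ instead and continue with $a$-steps. This happens at most $J$ times. Since w.h.p. all strands have $\tilde O(n^{1/3})$ edges, we get $\mathrm H^-(\mathsf N_{n+1})=\tilde O(n^{1/3})$ w.h.p. ∎

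## 5. The asymptotic local shape

The limit is a branching process of strands, in the spirit of the Pólya-point graph [3]. A *run of type* $z\in(0,1]$ is obtained by drawing independent symbols $a,b,c$ with probabilities $1-z$, $z/2$, $z/2$, and stopping just before the first $c$. Each symbol of the run stands for a tree vertex.

A *plain strand* of type $z$ is a directed path consisting of a reticulation, a run of type $z$, and a leaf. A *pointed strand* of type $z$ consists of a reticulation, a run, a distinguished tree vertex, an independent second run, and a leaf.

Start with a plain strand of type $\mathsf U^{1/3}$ and mark its leaf. Treat each strand, of type $z$ say, by the following rules, with all choices independent.

1. Each symbol $b$ becomes the $b$-parent of a new plain strand of type $z$.
2. Each symbol $a$ becomes the $a$-parent of a new plain strand whose type is uniform on $(z,1)$.
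3. If the top has no $b$-parent yet, this parent is the distinguished vertex of a new pointed strand of type $z$.
4. If the top has no $a$-parent yet, this parent is the distinguished vertex of a new pointed strand of type $z\sqrt{\mathsf U'}$, with $\mathsf U'$ uniform on $(0,1)$.

This defines $\hat{\mathsf N}$. The first strand has on average $\mathbb E[1+2\mathsf U^{-1/3}]=4$ vertices. We obtain $\hat{\mathsf N}^*$ by biasing by this number of vertices and moving the mark to a uniform one of them.

**Proof of Theorem 1.3.** Condition on a regular environment. By Proposition 2.3, the strands are described by independent triples $(c_v,a_v,b_v)$, where $c_v$ is the position of the top. The point $c_v$ is uniform in the interval of its generation, except for one strand per generation.

Give position $y$ the type $\sqrt{y/3n}$. By (4.2), the proportion of strands of type at most $z$ tends to $z^3$. So a uniform strand has asymptotic type $\mathsf U^{1/3}$, and it lies in a wide generation w.h.p.

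Consider a window of fixed length around a point of type $z+o(1)$, with $z>0$. Suppose it lies inside $I_h$, where $h$ is within bounded distance of a wide generation. Three kinds of points fall in the window.

- Tops have intensity $(Z_h-1)/\Lambda_h\to z/2$, by (4.7).
- The points $b_v$ have intensity $(1+o(1))Z_{h+1}/\Lambda_h\to z/2$. Their strands have type $z+o(1)$.
- For $z'>z$, asymptotically $3nz'^2dz'$ strands have type in $dz'$, and each has its point $a_v$ with density $(1+o(1))/(3nz'^2)$ in the window. So these points have limiting intensity $1-z$, and their strands have types uniform on $(z,1)$.

Each triple hits the window with probability $o(1)$. For any fixed number of such windows, the expected number of triples with two coordinates in their union is $o(1)$. By the Poisson limit theorem, the three kinds of points converge to independent Poisson processes. This remains true given the contents of boundedly many earlier, disjoint windows: the unrevealed triples stay independent, and the conditioning changes the total intensities by $o(1)$. Reading the points on either side of the centre, up to the first top, gives independent runs of type $z$.

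When a triple is found, we reveal its other coordinates and open windows around them. For a strand of type $z$, the point $b_v$ has type $z+o(1)$. The point $a_v$ is uniform on $(0,b_v)$, so it has type $z\sqrt{\mathsf U'}+o(1)$.

W.h.p. a move along an edge from an $a$-parent, in either direction, leads to a wide generation. This follows from (4.8) and the fact that only $o(n)$ strands lie in other generations. A move along an edge from a $b$-parent changes the generation by one. The exceptional strands are met with probability $o(1)$. The new coordinates have densities tending uniformly to zero, so w.h.p. the new windows avoid the earlier windows and the ends of the generations.

By induction, and then letting the window length grow, the first $k$ explored strands converge in law to those of $\hat{\mathsf N}$, for every $k$. Starting from two independent uniform leaves gives two independent copies. Chebyshev's inequality now yields convergence in probability of the neighbourhood frequencies of leaves in $\mathsf M$, and likewise of whole strands.

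The mean number of vertices of a uniform strand is $(4n+2)/(n+1)\to4$, which equals the mean in the limit. The strand sizes are therefore uniformly integrable, and size-biasing gives the claim for all vertices.

Finally, degrees are at most 3, so the construction of Section 2.1 alters only $O(J)$ neighbourhoods of radius $\ell$. Lemma 2.1 transfers both limits to $\mathsf N_n$. ∎
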